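# Displaced Triplet Decays and the Lightest Neutrino Mass in Type-III Seesaw at Two Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the decay length of a long-lived $SU(2)_L$ triplet fermion ($\Sigma$) of the type-III seesaw is related to the lightest neutrino mass $m_0$. At tree level, a TeV triplet that travels 100 m, as needed for MATHUSLA, requires $m_0\lesssim10^{-9}$ eV. We compute in closed form the two-loop term that changes this relation, and obtain a necessary and sufficient condition on the couplings of $\Sigma$. The tree-level bound fails if the other two triplets are non-degenerate and their contributions to the neutrino masses cancel. At the price of fine-tuning, the displaced vertex and disappearing track signatures then survive for any $m_0$ between zero and $10^{-5}$ eV, consistently with oscillation data and $\mu$–$e$ conversion. For Yukawa couplings up to one, no tuning raises $m_0$ above about 5 meV. Without cancellations, the two-loop shift is $(4\text{–}12)\times10^{-14}$ eV for TeV triplets, about four times the leading-logarithm estimate. The lifetime and flavor ratios of $\Sigma$ then confine $m_0$ to an explicit interval.

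## 1 Introduction

Neutrino oscillations require physics beyond the Standard Model (SM), but they do not determine the mass $m_0$ of the lightest neutrino. In the type-III seesaw [1], neutrino masses come from $SU(2)_L$ triplet fermions $\Sigma_i$. These are produced by gauge interactions and decay through the Yukawa couplings that generate the masses. Their lifetimes can therefore be sensitive to values of $m_0$ far below the reach of direct measurements.

Jana, Okada and Raut [2] studied this possibility with three triplets. For benchmark couplings and $m_0\simeq10^{-9}$ eV, they found that one neutral component lives long enough to reach the proposed MATHUSLA detector [3]. Its charged partner leaves a disappearing track. For general couplings, the link to $m_0$ is the inequality $\tilde m_i\ge m_0$ [4], where $\tilde m_i$ is the effective mass that fixes the width of $\Sigma_i$. Franceschini, Hambye and Strumia [5] turned it into an upper bound on triplet lifetimes; see also Ref. [6]. The flavor of heavy-lepton decays has been proposed as a further probe of $m_0$ [7] and of the mass ordering [8].

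The lifetime bound holds because two triplets can give mass to only two neutrinos. In the singlet seesaw this counting survives one-loop running and thresholds [9], but it is broken by the two-loop exchange of two $W$ bosons [10, 11, 12]. Davidson, Isidori and Strumia [13] obtained the leading logarithm of the effect from the renormalization group equation (RGE) of the Weinberg operator, and found masses of order $10^{-13}$ eV for a high seesaw scale. Their result was refined in Refs. [14, 15]. For triplets, the closest work is by Liao, Liu and Ning [16]. They wrote down the two-loop self-energy for a single triplet and estimated its order of magnitude, dropping the light lepton masses in the loop integrals.

In this paper we compute the two-loop term for triplets, including its non-logarithmic part, and apply it to long-lived $\Sigma$. The term is controlled by the individual triplet contributions to the neutrino mass matrix, and not only by their sum. As a result, the bound of Refs. [4, 5] can be violated by four orders of magnitude at the decay lengths of Ref. [2], with no additional particles.

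In Sec. 2 we define the model and recall the tree-level bound. The two-loop calculation is in Sec. 3. In Sec. 4 we derive the corrected relation between the triplet couplings and $m_0$, and prove its converse. We discuss the consequences for collider searches in Sec. 5 and summarize in Sec. 6.

## 2 The type-III seesaw

We use left-handed two-component fields and take the charged lepton and triplet mass matrices diagonal. With the Higgs doublet $H=(G^+,H^0)^T$, the mass and Yukawa terms are

$$
\begin{aligned}
-\mathcal L\supset{}& y_\alpha\bar e_\alpha\left(G^-\nu_\alpha+H^{0*}e_\alpha\right)+M_i\left(\tfrac12\Sigma_i^0\Sigma_i^0+\Sigma_i^+\Sigma_i^-\right)\\
&+Y_{\alpha i}\left(\nu_\alpha\Sigma_i^0H^0+e_\alpha\Sigma_i^0G^++\sqrt2\,e_\alpha\Sigma_i^+H^0-\sqrt2\,\nu_\alpha\Sigma_i^-G^+\right)+\text{h.c.},
\end{aligned}\tag{2.1}
$$

where $\alpha=e,\mu,\tau$ and $i=1,2,3$. We have $\langle H^0\rangle=v/\sqrt2$ with $v=246$ GeV, and $m_D=Yv/\sqrt2$. The tree-level neutrino mass matrix is

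$$
m_\nu=\sum_i x_ix_i^T,\qquad x_{\alpha i}=\frac{i\,(m_D)_{\alpha i}}{\sqrt{M_i}},\qquad U^Tm_\nu U={\rm diag}(m_1,m_2,m_3).\tag{2.2}
$$

For the normal (inverted) hierarchy, NH (IH), the lightest mass is $m_0=m_1$ ($m_3$). We denote the corresponding column of $U$ by $u$, and the other two masses by $m_a<m_b$. We write $m_{\tau\tau}$ for $(m_\nu)_{\tau\tau}$.

For $M_i\gg m_h$, the width of $\Sigma^0_i$ is $\Gamma=\tilde m_iM_i^2/(4\pi v^2)$, where $\tilde m_i=\|x_i\|^2$ [5]. Let $\Sigma_1$ be the long-lived triplet, and assume that it is not degenerate with the other two, which we order as $M_2\le M_3$. Its decay length is

$$
c\tau\simeq150\ {\rm m}\left(\frac{1\ \rm TeV}{M_1}\right)^2\left(\frac{10^{-9}\ \rm eV}{\tilde m_1}\right).\tag{2.3}
$$

The flavor fractions in $\Sigma_1^0\to\ell_\alpha^\pm W^\mp$ are $f_\alpha=|x_{\alpha1}|^2/\tilde m_1$.

In the Casas–Ibarra parametrization [17], $\tilde m_1=\sum_jm_j|O_{j1}|^2$ with $\sum_jO_{j1}^2=1$. This gives the known bound

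$$
m_0\le\tilde m_1\qquad\text{(tree level)}.\tag{2.4}
$$

For numerical values we use the same oscillation data [18] as Ref. [2]. For $m_0\ll m_a$ they give:

| | NH | IH |
|---|---|---|
| $(m_a,m_b)$ in meV | (8.6, 50) | (49.2, 50.0) |
| $(\lvert u_e\rvert^2,\lvert u_\mu\rvert^2,\lvert u_\tau\rvert^2)$ | (0.682, 0.073, 0.245) | (0.022, 0.562, 0.416) |
| $(\lvert U_{\tau a}\rvert^2,\lvert U_{\tau b}\rvert^2)$ | (0.337, 0.418) | (0.168, 0.417) |
| range of $\lvert m_{\tau\tau}\rvert$ over Majorana phases, in meV | 18–24 | 13–29 |

## 3 Two-loop contribution to the neutrino mass matrix

We neglect $y_e$ and $y_\mu$, whose effects are suppressed by $m_\mu^2/m_\tau^2$. The relevant expansion parameter is

$$
\epsilon=\frac{y_\tau^2}{16\pi^2},\qquad\epsilon^2=4.35\times10^{-13}.\tag{3.1}
$$

### 3.1 Structure of the corrections

Let $S$ be the lepton-number-violating two-point function of the light neutrinos at zero momentum, irreducible with respect to light-neutrino lines. The physical mass matrix is $m_\nu=Z^{-1/2}S\,(Z^{-1/2})^T$, where the wave-function matrix $Z$ is close to the identity.

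In any diagram, follow the open fermion line from the external $\nu_\alpha$. It carries flavor $\alpha$ until its first triplet vertex or $m_D$ insertion, which supplies a factor $Y_{\alpha i}$. The same holds at the other end. Therefore, to all orders,

$$
S_{\alpha\beta}=Y_\alpha\,K(y_\alpha,y_\beta)\,Y_\beta^T,\qquad K(y,y')^T=K(y',y).\tag{3.2}
$$

Here $Y_\alpha$ is a row of $Y$, and $K$ is a matrix in triplet space. Its arguments display the charged Yukawa couplings on the two outer segments of the line.

Define $K_0=K(0,0)$ and $\hat Y_\alpha=Y_\alpha K(y_\alpha,0)K_0^{-1}$. The matrices $S$ and $\hat YK_0\hat Y^T$ agree in every entry with $y_\alpha=0$ or $y_\beta=0$. Their $\tau\tau$ entries differ by

$$
\Delta=Y_\tau\left[K(y_\tau,y_\tau)-K(y_\tau,0)K_0^{-1}K(0,y_\tau)\right]Y_\tau^T.\tag{3.3}
$$

Write $K_0=TT^T$, with $T$ close to its diagonal tree-level value. From now on, $x_i$ denotes a column of $Z^{-1/2}\hat YT$. We obtain

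$$
m_\nu=\sum_ix_ix_i^T+\Delta\,\hat\tau\hat\tau^T,\tag{3.4}
$$

where $\hat\tau=Z^{-1/2}(0,0,1)^T\simeq(0,0,1)^T$.

Thus every correction other than $\Delta$ is absorbed in the $x_i$, including those from large triplet Yukawa couplings. The theory is invariant under a simultaneous sign change of $\Sigma_1$ and $Y_{\alpha1}$, so $x_1$ remains odd in $Y_{\alpha1}$. Equation (2.3) therefore receives only ordinary relative corrections.

### 3.2 The diagrams

At order $Y^2$ the matrix $K$ is diagonal, so it suffices to treat one triplet of mass $M$. Define $b$ and $c$ at leading order by

$$
K(y_\tau,0)-K_0=\epsilon\,b\,K_0,\qquad K(y_\tau,y_\tau)-2K(y_\tau,0)+K_0=\epsilon^2c\,K_0 .
$$

Equation (3.3) then becomes $\Delta=\epsilon^2x_\tau^2(c-b^2)$.

To isolate $b$ and $c$, take an external state $\nu_\alpha=\xi_\alpha n$ with $\sum_\alpha\xi_\alpha Y_\alpha=0$ and $\xi_\tau=1$. By Eq. (3.2), $S_{n\mu}=\epsilon\,b\,x_\tau x_\mu$ and $S_{nn}=\epsilon^2c\,x_\tau^2$.

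Denote the one-particle-irreducible $n\Sigma^0$, $n\nu_\mu$ and $nn$ mass terms by $\epsilon b_1m_{D\tau}$, $\epsilon b_2x_\tau x_\mu$ and $\epsilon^2c_1x_\tau^2$. Eliminating $\Sigma^0$ gives $b=b_1+b_2$ and $c=c_1+b_1^2$, and hence

$$
\Delta=\epsilon^2x_\tau^2\left(c_1-2b_1b_2-b_2^2\right).\tag{3.5}
$$

The state $n$ has no triplet Yukawa coupling, and the $Z$ boson couples it only to itself. At each end of an $nn$ diagram, the first vertex without a $Z$ must therefore contain $G^-$ or $W^-$. Charge conservation requires two more vertices containing $G^+$ or $W^+$. At two loops these four vertices are joined by two boson propagators, and only the crossed pairing is irreducible.

We use the Feynman gauge. We first solve the fermion equations of motion in a background of $G^\pm$ and $W^\pm$, and then contract the bosons. Slashes and $\gamma^\mu$ stand for alternating $\sigma^\mu$ and $\bar\sigma^\mu$. We drop the flavor index $\tau$ and set $m=m_\tau$.

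**First vertex.** With momentum $p$ on the charged line, the equations of motion are

$$
\not p\,\bar e^\dagger=me+yG^-n,\qquad \not p\,e=m\bar e^\dagger-\tfrac{g}{\sqrt2}\not W^-n .
$$

Since $\sum_\alpha\xi_\alpha Y_\alpha=0$, including the two massless flavors amounts to subtracting the $m=0$ solution for $e$. Using $gm/\sqrt2=yM_W$, we find

$$
e=\frac{mJ}{p^2-m^2},\qquad\bar e^\dagger=\frac{\not pJ}{p^2-m^2},\qquad\Sigma^-=\frac{\sqrt2\,m_DM}{p^2-M^2}\,e,\qquad J=y\left(G^--M_W\frac{\not p\not W^-}{p^2}\right)n.\tag{3.6}
$$

**Second vertex.** With momentum $k$ on the neutral line, the induced neutrino field and the sources in $-\mathcal L\supset\Sigma^0j+\nu j'$ are

$$
\nu=\frac{y\not k\,(G^+\not p-M_W\not W^+)J}{k^2(p^2-m^2)},\qquad j=m_D\nu+YG^+e,\qquad j'=-\sqrt2\,YG^+\Sigma^-.\tag{3.7}
$$

Eliminating the neutral fermions gives, at order $Y^2$,

$$
-\mathcal L_{\rm eff}=\frac{M\,jj}{2(k^2-M^2)}+j'\nu.\tag{3.8}
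$$

We have omitted the $W\Sigma\Sigma$ vertices. In the contracted diagrams each of them brings an extra factor of order $M_W^2/(p^2-M^2)$. They give convergent contributions of order $M_W^2/M^2$, up to logarithms.

**Contractions.** In the crossed diagram the two halves of the fermion line carry momenta $(p,k)$ and $(-q,-k)$, with $k=p+q$. We use $Ym=ym_D$, $\gamma^\mu\not a\not b\gamma_\mu=4a\cdot b$, and $\not p\not q\to p\cdot q$ under the integral. Equation (3.8) then equals two scalar propagators of mass $M_W$ times

$$
\frac{y^4m_D^2M\,nn}{2(p^2-m^2)(q^2-m^2)}\left(N_{GG}+N_{GW}+N_{WW}\right),
$$

where

$$
\begin{aligned}
N_{GG}&=\frac{2+p\cdot q/k^2}{k^2-M^2}-\frac{4\,k\cdot p/k^2}{q^2-M^2},\\
N_{GW}&=\frac{8M_W^2}{p^2k^2}\left(\frac{k\cdot p+p^2}{k^2-M^2}-\frac{2\,k\cdot p}{p^2-M^2}\right),\\
N_{WW}&=\frac{4M_W^4\,p\cdot q}{p^2q^2k^2(k^2-M^2)}.
\end{aligned}\tag{3.9}
$$

We now rotate to Euclidean momenta and define

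$$
\int_p=\int\frac{d^4p}{\pi^2},\qquad D_p=(p^2+m^2)(p^2+M_W^2),\qquad w_p=\frac{M^2}{p^2+M^2}.
$$

The crossed diagram gives $c_1$. The one-loop terms follow by contracting $G^+$ with $G^-$ inside $YG^+e$ and inside $j'$. The results are

$$
c_1=-M^2\int_p\!\int_q\frac{N_{GG}+N_{GW}+N_{WW}}{D_pD_q},\qquad b_1=-\int_p\frac1{D_p},\qquad b_2=2\int_p\frac{w_p}{D_p}.\tag{3.10}
$$

The integrals $c_1$ and $b_1$ diverge in the ultraviolet. The divergence cancels in the integrand of Eq. (3.5), because $1-k\cdot p/k^2=k\cdot q/k^2$. The $GW$ and $WW$ terms converge with $w\to1$, so we may make this replacement in them up to power corrections.

After symmetrizing in $p$ and $q$, we have $\Delta=\epsilon^2x_\tau^2(I_1+I_2+I_3)$, with the finite integrals

$$
\begin{aligned}
I_1&=\int_p\!\int_q\frac{w_k}{D_pD_q}\,\frac{p\cdot q}{k^2},\\
I_2&=\int_p\!\int_q\frac{4}{D_pD_q}\left(\frac{M_W^2}{p^2}+\frac{M_W^2}{q^2}+\frac{M_W^4}{p^2q^2}\right)\frac{p\cdot q}{k^2},\\
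I_3&=\int_p\!\int_q\frac{2}{D_pD_q}\left(w_k+\frac{k\cdot p}{k^2}w_p+\frac{k\cdot q}{k^2}w_q-2w_pw_q\right).
\end{aligned}\tag{3.11}
$$

The sum $I_1+I_2$ is the two-$W$ integral already known for singlets [10, 11, 12]. The integral $I_3$ is specific to triplets.

### 3.3 The integrals

We work in the limit $m\ll M_W\ll M$. Let $s=p^2$ and $t=q^2$, so that $\int_p=\int s\,ds$ after angular averaging. For $t<s$, the average $\langle1/k^2\rangle=1/s$ gives

$$
\left\langle\frac{p\cdot q}{k^2}\right\rangle=-\frac t{2s},\qquad\left\langle\frac{k\cdot q}{k^2}\right\rangle=\frac t{2s},\qquad\left\langle\frac{k\cdot p}{k^2}\right\rangle=1-\frac t{2s}.\tag{3.12}
$$

We will also use

$$
\int_0^\infty\frac{\ln(1+s)}{s(1+s)}\,ds=\zeta_2\equiv\frac{\pi^2}6,\qquad\int_0^\infty\left[\frac{\ln(1+s)}{s^2}-\frac1{s(1+s)}\right]ds=1 .
$$

For the terms containing $w_k$ we need the standard massless bubble,

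$$
\int_p\frac1{(p^2)^\alpha[(k-p)^2]^\beta}=(k^2)^{2-\alpha-\beta}\,\frac{\Gamma(2-\alpha)\Gamma(2-\beta)\Gamma(\alpha+\beta-2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(4-\alpha-\beta)}.
$$

Set $M=1$ and take $0<z<1/2$. Integrating first at fixed $k$, and using $2p\cdot q=k^2-p^2-q^2$, we get

$$
\begin{aligned}
P(z)&\equiv\int_p\!\int_q(p^2q^2)^{z-2}w_k=\frac{\Gamma(z)^2\Gamma(2-2z)\Gamma(1-2z)}{\Gamma(2-z)^2}=\frac1{z^2}+4\zeta_2-1+O(z),\\
Q(z)&\equiv\int_p\!\int_q(p^2q^2)^{z-2}w_k\frac{p\cdot q}{k^2}=-\frac{z\,P(z)}{2(1-2z)}=-\frac1{2z}-1+O(z).
\end{aligned}\tag{3.13}
$$

**The integral $I_1$.** Split the range at $\max(s,t)=\Lambda$, with $M_W^2\ll\Lambda\ll M^2$. In the lower part $w_k=1$, and Eq. (3.12) gives

$$
-\int_0^{\Lambda/M_W^2}\frac{s-\ln(1+s)}{s(1+s)}\,ds=-\ln\frac\Lambda{M_W^2}+\zeta_2 .
$$

In the upper part $D_pD_q=p^4q^4$. This part equals $Q(z)$ with its region below $\Lambda$ removed:

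$$
\lim_{z\to0}\left[Q(z)+\frac{(\Lambda/M^2)^{2z}}{2z(1+z)}\right]=\ln\frac\Lambda{M^2}-\frac32 .
$$

Hence $I_1=-\ln(M^2/M_W^2)+\zeta_2-3/2$.

**The integral $I_2$.** Set $M_W=1$ and $r=m^2/M_W^2$. The first two terms are regular at $r=0$ and give

$$
-4\int_0^\infty\frac{ds}{1+s}\left[\frac{s-\ln(1+s)}{s^2}+\frac{\ln(1+s)}s\right]=4-8\zeta_2 .
$$

For the third term we split the $s$ integral at $r\ll\Lambda\ll1$:

$$
-4\int_0^\infty\!\frac{ds}{s(s+r)(1+s)}\int_0^s\!\frac{t\,dt}{(t+r)(1+t)}=-4\left(\ln\frac\Lambda r-\zeta_2\right)-4\left(1-\ln\Lambda-\zeta_2\right).
$$

The constants cancel in the sum, and $I_2=-4\ln(M_W^2/m^2)$.

**The integral $I_3$.** The angular average of the bracket is of order $\min(s,t)/M^2$ when either momentum is small. We may therefore set $D_pD_q=p^4q^4$, and choose $M=1$. The combination $2(w_k-w_pw_q)$ gives

$$
2\lim_{z\to0}\left[P(z)-\frac{\pi^2}{\sin^2\pi z}\right]=4\zeta_2-2 .
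$$

By Eq. (3.12), the remaining terms give

$$
4\int_0^\infty\frac{ds}s\int_0^s\frac{dt}t\left[\frac{t}{(1+s)(1+t)}+\frac t{2s}\left(\frac1{1+t}-\frac1{1+s}\right)\right]=4\zeta_2+2 .
$$

Hence $I_3=8\zeta_2$.

Adding the three integrals and summing over triplets, we arrive at

$$
\boxed{\ \Delta=-\epsilon^2\sum_iF(M_i)\,x_{\tau i}^2,\qquad F(M)=\ln\frac{M^2}{M_W^2}+4\ln\frac{M_W^2}{m_\tau^2}+\frac32\left(1-\pi^2\right).\ }\tag{3.14}
$$

The corrections are of higher loop order, or are suppressed by $M_W^2/M_i^2$, $m_\tau^2/M_W^2$, $m_\mu^2/m_\tau^2$ or the squared triplet mixing.

The calculation passes three checks.

1. The coefficient of $\ln M$ reproduces the term $+2\epsilon^2m_{\tau\tau}$ in the two-loop RGE for $m_{\tau\tau}$ [13, 15].
2. The integrand of $I_3$ vanishes for $w\to1$. This is required, because singlets and triplets generate the same Weinberg operator.
3. Our Feynman-gauge diagrams combine in $I_1+I_2$ into $p^2q^2+4M_W^2(p^2+q^2)+4M_W^4$. This is the polynomial in the unitary-gauge function $F^{LL}$ of Ref. [16], Eq. (32).

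## 4 Decay length of the triplet and the lightest neutrino mass

Let $E=x_1x_1^T+\Delta\hat\tau\hat\tau^T$, whose norm is at most $\eta\equiv\tilde m_1+|\Delta|$. By Eq. (3.4), $m_\nu-E$ has rank at most two, so it annihilates a unit vector $\chi$. Since $m_0\le\|m_\nu\chi\|=\|E\chi\|$, the tree-level bound (2.4) is replaced by

$$
m_0\le\tilde m_1+|\Delta|.\tag{4.1}
$$

For $\eta<m_a$ we can say more. In the neutrino mass basis, the $2\times2$ block of $m_\nu-E$ belonging to $m_a$ and $m_b$ is invertible, and its inverse has norm at most $1/(m_a-\eta)$. The Schur complement of this block must vanish, which gives

$$
\left|m_0-(u^Tx_1)^2-u_\tau^2\Delta\right|\le\frac{\eta^2}{m_a-\eta}.\tag{4.2}
$$

We neglect the right-hand side for $\eta\ll m_a$.

The $\tau\tau$ entry of Eq. (3.4) lets us eliminate $x_{\tau2}^2$ from Eq. (3.14). Dropping terms of relative size $\epsilon^2F\sim10^{-11}$, we find

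$$
\boxed{\ m_0=(u^Tx_1)^2-\epsilon^2u_\tau^2\left[F(M_2)\,m_{\tau\tau}+x_{\tau3}^2\ln\frac{M_3^2}{M_2^2}\right].\ }\tag{4.3}
$$

The first term is the tree-level relation, and the second is fixed by the light neutrino parameters and $M_2$. The third is not limited by the light masses, because $x_{\tau2}^2$ and $x_{\tau3}^2$ can be large and cancel in $m_{\tau\tau}$. It can be understood as the running of the Weinberg operator of $\Sigma_3$ from $M_3$ down to $M_2$. When the two contributions cancel at $M_2$, the piece $\hat\tau\hat\tau^T$ generated between the thresholds is left over.

We now show that Eq. (4.3) is the only restriction. Choose any $m_\nu$ that fits the oscillation data with $m_0\ll m_a$, any $x_1$ with $\tilde m_1\ll m_a$, and any $M_2<M_3$. Let $A=m_\nu-x_1x_1^T$ and $B=A-\Delta\hat\tau\hat\tau^T$. Then

$$
\det B=\det A-\Delta\left(A_{ee}A_{\mu\mu}-A_{e\mu}^2\right).
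$$

The minor in parentheses has modulus $\simeq m_am_b|u_\tau|^2\ne0$. There is therefore a unique $\Delta$ for which $B$ has rank two.

Write $B=x_2x_2^T+x_3x_3^T$. This decomposition can be changed by a complex orthogonal rotation of the pair $(x_2,x_3)$. Since $B_{\tau\tau}\simeq m_{\tau\tau}\ne0$, we can arrange

$$
x_{\tau2}=\sqrt{B_{\tau\tau}}\cos\theta,\qquad x_{\tau3}=\sqrt{B_{\tau\tau}}\sin\theta
$$

for any complex $\theta$. Equation (3.14) becomes

$$
\Delta=-\epsilon^2\left[F(M_1)\,x_{\tau1}^2+F(M_2)\,B_{\tau\tau}+B_{\tau\tau}\sin^2\theta\,\ln\frac{M_3^2}{M_2^2}\right].\tag{4.4}
$$

This always has a solution, because $\sin^2\theta$ takes every complex value. In the perturbative regime, the map from $Y$ to the corrected $x_i$ is close to its tree-level form and can be inverted.

Hence a triplet with couplings $x_1$ is compatible with $m_\nu$, for some parameters with $|x_{\tau3}|^2\le X$, **if and only if**

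$$
\left|m_0-(u^Tx_1)^2+\epsilon^2u_\tau^2F(M_2)\,m_{\tau\tau}\right|\le\epsilon^2|u_\tau|^2X\ln\frac{M_3^2}{M_2^2},\tag{4.5}
$$

to the accuracy of Eqs. (3.14) and (4.2). The decay length of $\Sigma_1$ constrains $m_0$ only in combination with a limit on the couplings of the other triplets.

## 5 Implications for triplet searches at current/future colliders

The production and decays of $\Sigma_1$ depend only on $M_1$ and $x_1$, up to small relative corrections. Collider analyses expressed in terms of mass and decay length, such as those of Ref. [2], are therefore unchanged, and we make no new claim about their mass reach. What changes is the set of neutrino spectra for which the signals occur. Disappearing track searches exclude winos, and hence long-lived triplets, below at least 660 GeV [19]. We take $M_1=1$ TeV for illustration.

### 5.1 Displaced vertices and disappearing tracks for $m_0\gg10^{-9}$ eV

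Consider $|\sin\theta|\gg1$. Then $x_2\simeq\pm ix_3$ and $\tilde m_2\simeq\tilde m_3$. Both vectors are proportional to

$$
\sqrt{m_a}\,U^*_{\alpha a}+e^{i\varphi}\sqrt{m_b}\,U^*_{\alpha b},
$$

where $\varphi$ is set by the unmeasured Majorana phase. We choose $\varphi$ so that the two $\tau$ components add. The $\tau$ fraction of these vectors is then

$$
h_\tau=\frac{\left(\sqrt{m_a}\,|U_{\tau a}|+\sqrt{m_b}\,|U_{\tau b}|\right)^2}{m_a+m_b}=0.67\ (0.56)
$$

for NH (IH). Their electron and muon fractions obey $\sqrt{h_eh_\mu}\le(1-h_\tau)/2$.

Let $\lambda^2=\sum_\alpha|Y_{\alpha3}|^2$, and take

$$
M_3=4M_2=\lambda\times500\ {\rm TeV}.\tag{5.1}
$$

Then $\tilde m_3=\lambda^2v^2/(2M_3)=\lambda\times6.1\times10^7$ eV. For any $\tilde m_1\ll m_0$, Eq. (4.3) gives

$$
m_0=\epsilon^2|u_\tau|^2h_\tau\,\tilde m_3\ln16=\lambda\times1.2\ (1.7)\times10^{-5}\ {\rm eV}.\tag{5.2}
$$

The strongest low-energy constraint on the mixings $\Theta_{\alpha i}=(m_D)_{\alpha i}/M_i$ comes from $\mu$–$e$ conversion, which requires $|(\Theta\Theta^\dagger)_{e\mu}|<1.7\times10^{-7}$ [20]. Our benchmark has

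$$
|(\Theta\Theta^\dagger)_{e\mu}|\le\frac{1-h_\tau}2\,\tilde m_3\left(\frac1{M_2}+\frac1{M_3}\right)=1.0\ (1.3)\times10^{-7},\tag{5.3}
$$

independently of $\lambda$. All other entries are below $10^{-6}$, well within their limits [21]. By Eq. (4.4), smaller values of $m_0$, down to zero, are reached by reducing $|\sin\theta|$.

For $\lambda=1$, the tree-level bound would limit the decay length to about 1 cm. At two loops it can be 150 m, or any larger value. The charged component then decays almost always to $\Sigma_1^0$ and a soft pion, so the disappearing track is present as well. Both signatures of Ref. [2] thus extend from $m_0\simeq10^{-9}$ eV to the whole range $0\le m_0\lesssim10^{-5}$ eV.

This extension requires fine-tuning. The contributions of $\Sigma_2$ and $\Sigma_3$ must cancel to about one part in $|x_{\tau3}|^2/|m_{\tau\tau}|\sim10^9\lambda$. The cancellation includes their loop corrections, as in the tuned singlet models of Ref. [22], and no symmetry enforces it. Violating Eq. (2.4) at $\tilde m_1=10^{-9}$ eV requires a tuning of about one part in $10^5$.

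We have not imposed vacuum stability, which may call for new states above $M_3$ when $\lambda$ is close to one. The weaker coupling $\lambda=0.1$ still gives $m_0\simeq10^{-6}$ eV. We estimate that higher orders change Eq. (5.2) by at most tens of percent.

### 5.2 Largest neutrino mass allowed by a long-lived triplet

The violation cannot be arbitrarily large. From $x_{\tau2}^2+x_{\tau3}^2=B_{\tau\tau}$ we have

$$
|x_{\tau3}|^2\le|B_{\tau\tau}|+|x_{\tau2}x_{\tau3}|,\qquad|x_{\tau2}x_{\tau3}|=\frac v{\sqrt2}\,|\Theta_{\tau2}Y_{\tau3}|\sqrt{\frac{M_2}{M_3}} .
$$

The function $\rho^{-1/2}\ln\rho^2$ is at most $4\exp(-1)\simeq1.47$ for $\rho\ge1$. Equations (3.14) and (4.1) therefore give

$$
m_0\lesssim\tilde m_1+\epsilon^2F(M_3)\,|m_{\tau\tau}|+0.11\ {\rm eV}\times|\Theta_{\tau2}Y_{\tau3}|.\tag{5.4}
$$

This holds for any amount of tuning and does not assume $m_0\ll m_a$.

Take $|\Theta_{\tau2}|^2\le2\times10^{-3}$, which is conservative compared with the global fit of Ref. [21]. The last term is then below $5\ {\rm meV}\times|Y_{\tau3}|$. For Yukawa couplings up to one, a long-lived triplet still excludes a quasi-degenerate neutrino spectrum in this model. We do not claim that the ceiling is attained, since $\mu$–$e$ conversion imposes further restrictions.

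### 5.3 Determining $m_0$ in the absence of cancellations

If the last term of Eq. (4.3) is negligible, the two-loop shift has modulus

$$
\delta=\epsilon^2|u_\tau|^2F(M_2)\,|m_{\tau\tau}| .
$$

At $M_2=1$ TeV we have $F=22.2$, of which the RGE logarithm supplies only 5.0. We obtain

$$
\delta=(4.3\text{–}5.6)\times10^{-14}\ {\rm eV}\ \ (\text{NH}),\qquad\delta=(5\text{–}12)\times10^{-14}\ {\rm eV}\ \ (\text{IH}).\tag{5.5}
$$

This is also the lightest neutrino mass in the model with only two triplets, under the same condition.

A displaced vertex measures $\tilde m_1$ and the fractions $f_\alpha$, but not the phases of $x_1$. As these phases vary, $|u^Tx_1|/\sqrt{\tilde m_1}$ is the modulus of a sum of three terms of fixed lengths $|u_\alpha|\sqrt{f_\alpha}$. It therefore fills the interval $[\sigma_-,\sigma_+]$, where

$$
\sigma_+=\sum_\alpha|u_\alpha|\sqrt{f_\alpha},\qquad\sigma_-=\max\left\{0,\ 2\max_\alpha|u_\alpha|\sqrt{f_\alpha}-\sigma_+\right\}.
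$$

Equation (4.3) gives

$$
\sigma_-^2\,\tilde m_1-\delta\le m_0\le\sigma_+^2\,\tilde m_1+\delta.\tag{5.6}
$$

For $c\tau\lesssim10^4$ m, $\delta$ is below one percent of $\tilde m_1$. Neglecting it, every value in the interval is allowed.

The lower limit is then positive whenever the three lengths fail to form a triangle. For example, purely electronic decays give $m_0=0.68\,\tilde m_1$ ($0.022\,\tilde m_1$) for NH (IH). The benchmark $O=1$ of Ref. [2] has $f_\alpha=|u_\alpha|^2$, and observing these fractions would imply $m_0/\tilde m_1\in[0.13,1]$ ($[0.015,1]$).

## 6 Summary

We have computed the two-loop term that raises the rank of the neutrino mass matrix in the type-III seesaw, Eq. (3.14). It leads to the relation (4.3) between the lightest neutrino mass and the couplings of a long-lived triplet, and to the necessary and sufficient condition (4.5).

The tree-level bound $m_0\le\tilde m_1$ is not a general property of the model. With non-degenerate heavier triplets and fine-tuned couplings, a triplet with a decay length in the MATHUSLA range is compatible with any $m_0$ up to about $10^{-5}$ eV. For Yukawa couplings up to one, $m_0$ cannot exceed about 5 meV.

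Without cancellations, the two-loop shift for TeV triplets is of order $10^{-13}$ eV, about four times its leading logarithm. The lifetime and flavor composition of the displaced decays then confine $m_0$ to the interval (5.6).
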